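\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GQ}{G^{\mathrm Q}}
\newcommand{\Pol}{\mathcal P}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\poly}{\mathrm{Poly}_1}
\newcommand{\PI}{\mathbb P_{\mathrm{Ising}}}
\newcommand{\PD}{\mathbb P_{\text{\rm d-Ising}}}
\newcommand{\PQ}{\mathbb P_{\mathrm{quadri}}}
\newcommand{\ZD}{Z_{\text{\rm d-Ising}}}
\newcommand{\ZQ}{Z_{\mathrm{quadri}}}
\newcommand{\WQ}{W_{\mathrm{quadri}}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\arr}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{A short proof of the height representation\\ of XOR-Ising loops}
\author{Claude}
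\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boutillier and de Tili\`ere showed that XOR-Ising loops are distributed as the level lines of the height function of a bipartite dimer model. Their theorem covers graphs embedded in a surface of any genus, and infinite isoradial graphs at criticality. We give a short proof. Once the level lines are fixed, the dimer model is left with one sign per vertex, and summing over these signs produces the two Ising configurations. The argument is the same in every genus, and needs neither relative homology nor a percolation or current representation. The same computation gives an inequality between the two models on the torus, from which the infinite-volume statement follows by ergodicity.
\end{abstract}

\section{Introduction}

The \emph{XOR-Ising model} is obtained by multiplying, site by site, the spins of two Ising models with the same coupling constants. We place the spins on the dual $G^*=(V^*,E^*)$ of an embedded graph $G=(V,E)$, so that the interfaces of the product, called \emph{XOR loops}, are drawn on $G$. On the basis of simulations, Wilson \cite{Wil} conjectured that critical XOR loops converge to contour lines of the Gaussian free field. Boutillier and de Tili\`ere \cite{BdT14} proved a discrete counterpart: XOR loops have the law of the level lines of the height function of a dimer model on a bipartite graph $\GQ$. At criticality, this height function is known to converge to a Gaussian free field \cite{dT07b}.

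This note proves their theorem by a direct computation. For finite graphs the proof is self-contained. For infinite graphs we quote the construction of the two Gibbs measures appearing in the statement, but no result relating one to the other.

\begin{center}\textbf{Outline}\end{center}

\textbf{Section~\ref{sec:ising}} defines the double Ising model on a surface of genus $g$. The weight of an XOR loop configuration is, by definition, a sum over all even subgraphs of $G$.

\medskip
\textbf{Section~\ref{sec:dimers}} defines the dimer model on $\GQ$, and the polygon configuration $\poly(M)$ of a dimer configuration $M$. We write the total weight of the event $\{\poly=P\}$ as a sum over spins on $V$. Expanding it gives the sum of Section~\ref{sec:ising} term by term, and hence the main result; see also Theorem~\ref{thm:finite}.

\begin{thm}[\cite{BdT14}]\label{thm:intro}
In every genus and for all positive coupling constants, XOR loops have the law of $\poly$ under the dimer measure conditioned on $\poly$ being null-homologous:
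\[
\forall P\in\Pol^0(G),\qquad \PD[\XOR=P]=\PQ^0[\poly=P].
\]
\end{thm}

\begin{rem}
The proof in \cite{BdT14} cuts the surface along the XOR loops. It establishes a Kramers--Wannier duality for the resulting surfaces with boundary, using relative homology and Poincar\'e--Lefschetz duality, and then recombines the homology classes of the pieces. Dimers are reached through the mappings of Nienhuis \cite{Nie} and of Wu--Lin and Dub\'edat \cite{WL,Dub}.

Other routes are known. As noted in \cite{BdT14}, the identity in law can be extracted from Dub\'edat's bosonization identities \cite{Dub}, which rest on the duality of the 8-vertex model. Duminil-Copin and Lis \cite{DCL} pass through double random currents, alternating flows, and a second bipartite graph related to $\GQ$ by local moves. The closest work to ours is that of Lis \cite[Section~3]{Lis}, in genus zero; see also Glazman and Peled \cite[Section~8]{GP} for the square lattice. There one starts from the spin representation of the 6-vertex model, adds a bond percolation, and applies planar duality to arrive at an Ashkin--Teller model.

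Our ingredients are classical. The table in Lemma~\ref{lem:local} is the local correspondence of \cite{WL,Dub}. Writing a corner variable as the product of a primal and a dual spin goes back to \cite{KW,Wu}, and is also used in \cite{Dub,GP,Lis}. Transforming only one of two spin families is the idea of Wegner \cite{Weg} and Nienhuis \cite{Nie}, and the expansion we use is van der Waerden's \cite{vdW}. The simplification comes from performing this expansion on the dimer side, on the whole uncut graph, with the constraint along $P$ treated as one more edge factor. The outcome is a sum over \emph{all} even subgraphs, which is exactly what the double Ising model requires, so no topological correction arises.
\end{rem}

\textbf{Section~\ref{sec:infinite}} treats infinite isoradial graphs at criticality; see Theorem~\ref{thm:infinite}. As in \cite{BdT14}, locality reduces the problem to a limit of tori. The difficulty is that Theorem~\ref{thm:intro} concerns measures with restricted homology, whereas the Gibbs measures are constructed from unrestricted ones. In \cite{BdT14} this is addressed by returning to the convergence proofs with other linear combinations of determinants and Pfaffians. We use instead a one-sided bound between the unrestricted measures, and ergodicity.

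\medskip
\textbf{Section~\ref{sec:height}} identifies $\poly$ with level lines, which gives the following; see also Theorem~\ref{thm:height}.

\begin{thm}[\cite{BdT14}]
In both the finite and the infinite setting, XOR loops are distributed as the level lines of the dimer height function restricted to $V^*$.
\end{thm}

\section{Double Ising model on a surface of genus $g$}\label{sec:ising}

In this section and the next, $G=(V,E)$ is a finite graph with at least one edge, embedded in a closed connected orientable surface of genus $g\ge0$ so that every face is a disc. Loops and multiple edges are allowed. We identify faces with dual vertices.

A \emph{polygon configuration} is a subset of $E$ with even degree at every vertex. Under symmetric difference $\sd$, polygon configurations form a vector space $\Pol(G)$ over $\mathbb Z/2\mathbb Z$. The \emph{interface} of $\xi\in\{\pm1\}^{V^*}$ is the set of edges whose two sides carry opposite signs. Interfaces form a subspace $\Pol^0(G)$, whose $2^{2g}$ cosets $\Pol^\epsilon(G)$ are the \emph{homology classes}.

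Given positive coupling constants $(J_{e^*})$, set
\[
x_e=\exp(-2J_{e^*}),\qquad x(R)=\prod_{e\in R}x_e,\qquad \mathcal C=4\prod_{e\in E}x_e^{-1}.
\]
The \emph{double Ising model} of \cite{BdT14} gives weight $\mathcal C\,x(R)\,x(B)$ to each pair $(R,B)$ of polygon configurations lying in the same homology class. Its partition function is $\ZD$ and its probability measure is $\PD$. Here $R$ and $B$ are the domain walls of two Ising models on $G^*$ with the same defect lines; when $g=0$ they are independent. The product of the two spins changes sign across an edge when exactly one factor does, and the common defect lines cancel. The XOR loop configuration is therefore $\XOR=R\sd B$.

For $P\in\Pol(G)$, define
\begin{equation}\label{eq:S}
S(P)=\sum_{R\in\Pol(G)}x(R)\,x(R\sd P).
\end{equation}
The configurations $R$ and $B$ lie in the same class if and only if $R\sd B\in\Pol^0(G)$. Hence
\begin{equation}\label{eq:ising}
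\ZD=\mathcal C\sum_{P\in\Pol^0(G)}S(P),\qquad
\PD[\XOR=P]=\frac{\mathcal C\,S(P)}{\ZD}\quad\text{for }P\in\Pol^0(G).
\end{equation}

\section{Bipartite dimers and polygon configurations}\label{sec:dimers}

\subsection{Quadri-tilings and corner signs}

A \emph{corner} of $G$ is the sector between two consecutive edges at a vertex. We write $vf$ for a corner at the vertex $v$ inside the face $f$; if there are several, the one meant is next to the edge under discussion.

The \emph{quadri-tiling graph} $\GQ$ is built as follows (Figure~\ref{fig:quad}). For every edge $e=uv$, with faces $f,f'$ on its two sides, draw a quadrangle around the midpoint of $e$, with one vertex in each of the corners $uf,vf,uf',vf'$. Every corner then contains two vertices, which are joined by an \emph{external} edge of weight~$1$. The sides of the quadrangle parallel to $e$ and to $e^*$ have respective weights
\begin{equation}\label{eq:weights}
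a_e=\frac{2x_e}{1+x_e^2},\qquad b_e=\frac{1-x_e^2}{1+x_e^2},\qquad\text{so that}\quad a_e^2+b_e^2=1.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw[gray] (-2.8,0)--(2.8,0);
\draw[gray,dashed] (0,-1.5)--(0,1.5);
\node[left] at (-2.8,0) {$u$};
\node[right] at (2.8,0) {$v$};
\node[above] at (0,1.5) {$f$};
\node[below] at (0,-1.5) {$f'$};
\node[above] at (2.3,0) {$e$};
\draw[very thick] (-0.9,-0.6) rectangle (0.9,0.6);
\draw[very thick] (-0.9,0.6)--(-1.6,1.3) node[left] {$uf$};
\draw[very thick] (0.9,0.6)--(1.6,1.3) node[right] {$vf$};
\draw[very thick] (-0.9,-0.6)--(-1.6,-1.3) node[left] {$uf'$};
\draw[very thick] (0.9,-0.6)--(1.6,-1.3) node[right] {$vf'$};
\node[above] at (0.35,0.6) {$a_e$};
\node[below] at (0.35,-0.6) {$a_e$};
\node[left] at (-0.9,0.25) {$b_e$};
\node[right] at (0.9,0.25) {$b_e$};
\end{tikzpicture}
\caption{The quadrangle of $e=uv$ and the external edges of its four corners.}\label{fig:quad}
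\end{figure}

A \emph{dimer configuration} $M$ is a perfect matching of $\GQ$, and its weight is the product of the weights of its edges. Let
\[
\poly(M)=\{e\in E:\ M\text{ contains exactly one of the two sides parallel to }e\}.
\]
This is the primal polygon configuration that \cite{BdT14} assigns to $M$. We write $\WQ(P)$ for the total weight of the dimer configurations with $\poly(M)=P$. The partition function and Boltzmann measure are denoted by $\ZQ$ and $\PQ$, and by $\ZQ^0$ and $\PQ^0$ when $M$ is restricted by $\poly(M)\in\Pol^0(G)$.

For a corner $c$, put $\eta_c(M)=+1$ if its external edge belongs to $M$, and $\eta_c(M)=-1$ otherwise. Given any signs $\eta$ on the corners, a matching with these signs is obtained by matching the vertices marked $-$ inside each quadrangle, separately. The total weight of these matchings is thus $\prod_{e}w_e(\eta)$, where $w_e(\eta)$ depends only on the array
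\[
\begin{pmatrix}\eta_{uf}&\eta_{vf}\\ \eta_{uf'}&\eta_{vf'}\end{pmatrix}.
\]

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item[(i)] If $\eta=\eta(M)$, then both columns of the array are non-constant when $e\in\poly(M)$, and both are constant otherwise.
\item[(ii)] If the right column is $t$ times the left column, with $t=\pm1$, then
\[
(1+x_e^2)\,w_e(\eta)=
\begin{cases}
1+t\,x_e^2&\text{if the columns are constant},\\
x_e+t\,x_e&\text{otherwise}.
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
The vertices marked $-$ can be matched only if there are none, four, or two adjacent ones:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\text{array}&\arr{+}{+}{+}{+}&\arr{-}{-}{-}{-}&\pm\arr{+}{-}{+}{-}&\pm\arr{+}{+}{-}{-}\\ \hline
\text{sides used}&\text{none}&\text{two opposite}&\text{one, parallel to }e^*&\text{one, parallel to }e\\ \hline
w_e&1&a_e^2+b_e^2=1&b_e&a_e
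\end{array}
\]
All other arrays have $w_e=0$. Both claims can now be read from the table and \eqref{eq:weights}.
\end{proof}

\subsection{Summing over the signs}

Set $\kappa=2^{|V|}\prod_{e\in E}(1+x_e^2)^{-1}$.

\begin{prop}\label{prop:key}
For every $P\in\Pol^0(G)$, we have $\WQ(P)=\kappa\,S(P)$.
\end{prop}

\begin{proof}
Choose $\xi\in\{\pm1\}^{V^*}$ with interface $P$. By Lemma~\ref{lem:local}(i), $\poly(M)=P$ if and only if, as one turns around any vertex, $\eta(M)$ changes sign exactly at the edges of $P$. Since $\xi$ changes sign at the same edges, this means that
\[
\eta_{vf}=\tau_v\,\xi_f\quad\text{at every corner, for a unique }\tau\in\{\pm1\}^V.
\]
For such an $\eta$, Lemma~\ref{lem:local}(ii) applies to $e=uv$ with $t=\tau_u\tau_v$. Therefore
\begin{equation}\label{eq:spins}
\WQ(P)\prod_{e\in E}(1+x_e^2)
=\sum_{\tau\in\{\pm1\}^V}\ \prod_{e=uv\notin P}\bigl(1+x_e^2\,\tau_u\tau_v\bigr)\prod_{e=uv\in P}\bigl(x_e+x_e\,\tau_u\tau_v\bigr).
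\end{equation}
Expand the products, and let $R\subset E$ be the set of edges where the second term is chosen. The exponent of $x_e$ is $1$ on $P$, is $2$ on $R\setminus P$, and is $0$ elsewhere, just as in $x(R)\,x(R\sd P)$. So the right-hand side of \eqref{eq:spins} equals
\[
\sum_{R\subset E}x(R)\,x(R\sd P)\sum_{\tau\in\{\pm1\}^V}\ \prod_{v\in V}\tau_v^{\deg_R(v)}.
\]
The inner sum is $2^{|V|}$ if $R\in\Pol(G)$, and $0$ otherwise. This leaves $2^{|V|}S(P)$.
\end{proof}

\begin{thm}\label{thm:finite}
For every $P\in\Pol^0(G)$, we have $\PD[\XOR=P]=\PQ^0[\poly=P]$. Moreover,
\[
\ZD=2^{|V^*|+2g}\Bigl(\prod_{e\in E}\cosh(2J_{e^*})\Bigr)\ZQ^0 .
\]
\end{thm}

\begin{proof}
By \eqref{eq:ising} and Proposition~\ref{prop:key}, both laws are proportional to $S(P)$ on $\Pol^0(G)$, and
\[
\frac{\ZD}{\ZQ^0}=\frac{\mathcal C}{\kappa}=2^{2-|V|}\prod_{e\in E}(x_e+x_e^{-1})=2^{2-|V|+|E|}\prod_{e\in E}\cosh(2J_{e^*}).
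\]
Euler's formula gives $2-|V|+|E|=|V^*|+2g$.
\end{proof}

\begin{rem}
The mixed contour expansion of \cite{BdT14} is \eqref{eq:spins} before expanding. Indeed, let $P^*\in\Pol^0(G^*)$ be the interface of $\tau$. Each $P^*$ comes from two choices of $\tau$, and contributes only if it does not cross $P$. Thus
\[
\kappa\,S(P)=\WQ(P)=2\prod_{e\in P}a_e\sum_{\substack{P^*\in\Pol^0(G^*)\\ P^*\text{ does not cross }P}}\ \prod_{e^*\in P^*}b_e .
\]
\end{rem}

\section{The critical model on the whole plane}\label{sec:infinite}

\subsection{Isoradial graphs and their Gibbs measures}

A planar graph is \emph{isoradial} if each face is inscribed in a circle of radius~$1$, whose centre is taken as the dual vertex. The edges $e$ and $e^*$ are then the diagonals of a rhombus. Let $\theta_e\in(0,\pi/2)$ be its half-angle at an endpoint of $e$, and $\theta_{e^*}=\pi/2-\theta_e$. An \emph{infinite} isoradial graph is one whose rhombi tile the plane. The \emph{critical} coupling constants are $J_{e^*}=\frac12\log\frac{1+\sin\theta_{e^*}}{\cos\theta_{e^*}}$. They give
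\[
x_e=\tan(\theta_e/2),\qquad a_e=\sin\theta_e,\qquad b_e=\cos\theta_e,
\]
so that $\GQ$ carries Kenyon's critical dimer weights \cite{Ken}, up to a global factor.

On a finite graph, let $\PI$ be the probability measure on all of $\Pol(G)$ proportional to $x(R)$. On an infinite isoradial graph, let $\PI^\infty$ be the critical Gibbs measure on polygon configurations constructed in \cite{BdT10,BdT11}, and $\PQ^\infty$ the critical dimer Gibbs measure constructed in \cite{dT07a}. The double Ising measure is $\PD^\infty=\PI^\infty\otimes\PI^\infty$, and again $\XOR=R\sd B$. We use the following three facts from these constructions, with the numbering of the arXiv versions.

\begin{itemize}
\item \emph{Toroidal limits.} Suppose that $G$ is invariant under a rank-two lattice $\Lambda$. Then the unrestricted measures $\PI$ and $\PQ$ of the toroidal graphs $G/n\Lambda$ converge weakly to $\PI^\infty$ and $\PQ^\infty$. See \cite[Theorem~1]{BdT10} with \cite[Theorem~2]{BdT11}, and \cite[Section~4]{dT07a} with \cite{KOS}.

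\item \emph{Mixing.} In the same setting, $\PI^\infty$ is mixing under $\Lambda$. Indeed, for finite $F\subset E$, the probability $\PI^\infty[R\cap F=\emptyset]$ is a product of edge weights times a Pfaffian minor of a periodic inverse Kasteleyn matrix. The entries of this matrix tend to $0$ with the distance \cite[Theorem~1 and Proposition~5]{BdT10}. The Pfaffian thus factorizes asymptotically when two sets of edges are moved apart, and the indicators of these events span the local functions.

\item \emph{Locality.} For every infinite isoradial graph $G$ and finite $F\subset E$, there is a periodic isoradial graph which coincides with $G$ around $F$, and gives the same law to $R\cap F$ and to the dimers in the quadrangles of $F$. This combines the local formulas of \cite[Theorems~1 and~2]{BdT11} and \cite[Theorem~1.1]{dT07a} with the fact that a finite simply connected patch of rhombi extends to a periodic tiling \cite[Proposition~4.1]{dT07a}.
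\end{itemize}

\subsection{XOR loops in infinite volume}

Without the restriction on homology, Theorem~\ref{thm:finite} survives as an inequality.

\begin{lem}\label{lem:bound}
Let $G$ be a finite graph of genus $g$, as in Section~\ref{sec:ising}. For every $P\subset E$,
\[
\PQ[\poly=P]\le 2^{2g}\,(\PI\otimes\PI)[R\sd B=P].
\]
\end{lem}

\begin{proof}
The signs $\eta(M)$ change an even number of times around each vertex, so $\poly(M)\in\Pol(G)$ by Lemma~\ref{lem:local}(i). We may thus assume that $P\in\Pol(G)$. We can then choose signs $\xi_c$ on the \emph{corners} which, around each vertex, change exactly at the edges of $P$. At an edge $e$, the two columns of the array of $\xi$ are both constant or both non-constant, so they agree up to a sign $s_e$. The proof of Proposition~\ref{prop:key} applies with $\xi_c$ in place of $\xi_f$ and $t=s_e\tau_u\tau_v$. It gives
\[
\WQ(P)=\kappa\sum_{R\in\Pol(G)}\Bigl(\prod_{e\in R}s_e\Bigr)x(R)\,x(R\sd P)\le\kappa\,S(P).
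\]
Let $Z^\epsilon=\sum_{R\in\Pol^\epsilon(G)}x(R)$ and $Z=\sum_\epsilon Z^\epsilon$. By Proposition~\ref{prop:key} and the Cauchy--Schwarz inequality,
\[
\ZQ\ge\ZQ^0=\kappa\sum_\epsilon(Z^\epsilon)^2\ge2^{-2g}\kappa\,Z^2 .
\]
Hence $\WQ(P)/\ZQ\le2^{2g}S(P)/Z^2$, which is the claim.
\end{proof}

\begin{thm}\label{thm:infinite}
On an infinite isoradial graph with critical weights, the law of $\XOR$ under $\PD^\infty$ equals the law of $\poly$ under $\PQ^\infty$.
\end{thm}

\begin{proof}
Call these two laws $\nu$ and $\mu$, respectively. It suffices to compare them on finite sets of edges, so by locality we may assume that $G$ is invariant under a lattice $\Lambda$. Apply Lemma~\ref{lem:bound} to $G/n\Lambda$ and let $n\to\infty$. This gives $\mu(A)\le4\nu(A)$ for all local events $A$, and hence for all events by the monotone class theorem.

Both measures are $\Lambda$-invariant. The measure $\nu$ is ergodic, being a factor of the product of two mixing measures. The density $d\mu/d\nu$ is $\Lambda$-invariant, so it is constant, and $\mu=\nu$.
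\end{proof}

\section{Height function and level lines}\label{sec:height}

Colour the two ends of each external edge white and black, in counterclockwise order around the vertex of its corner. The colours alternate around every quadrangle, so this is a bipartition of $\GQ$.

Fix a \emph{reference flow} $\alpha_0$, that is, a function on the edges of $\GQ$ summing to $1$ at each vertex. We take it equal to $\frac12$ on external edges. On a finite graph one may use $\frac14$ on the sides of the quadrangles. In the isoradial case, \cite{BdT14} uses the critical edge probabilities of \cite{Ken}, which are $\frac12$ on external edges, and $\theta_e/\pi$ and $\theta_{e^*}/\pi$ on the sides parallel to $e$ and $e^*$.

The \emph{height function} $h^M$ lives on the faces of $\GQ$, which include the elements of $V$ and $V^*$. It increases by $\mathbf 1_{\{d\in M\}}-\alpha_0(d)$ when an edge $d$ is crossed with its black end on the left. These increments sum to zero around each vertex. They define $h^M$ up to a constant on the plane and the sphere, and a multivalued function when $g>0$. In all cases, the \emph{level lines} of $h^M$ restricted to $V^*$ consist of the edges $e\in E$ such that the increment along $e^*$ is non-zero.

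\begin{lem}\label{lem:height}
The level lines of $h^M$ restricted to $V^*$ are exactly $\poly(M)$.
\end{lem}

\begin{proof}
Crossing the external edge of a corner $uf$ gives $h^M(f)-h^M(u)=\frac12\eta_{uf}$. Along $e^*=f'f$, we therefore have
\[
h^M(f)-h^M(f')=\tfrac12(\eta_{uf}-\eta_{uf'}).
\]
By Lemma~\ref{lem:local}(i), this is $\pm1$ if $e\in\poly(M)$, and $0$ otherwise.
\end{proof}

Together with Theorems~\ref{thm:finite} and~\ref{thm:infinite}, Lemma~\ref{lem:height} proves the height representation.

\begin{thm}\label{thm:height}
The level lines of $h^M$ restricted to $V^*$ have the law of the XOR loops. This holds under $\PQ^0$ and $\PD$ on a finite graph of any genus, and under $\PQ^\infty$ and $\PD^\infty$ on an infinite isoradial graph at criticality.\qed
\end{thm}

\end{document}
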